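# A short proof that scattered one-counter languages have rank less than $\omega^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A language is scattered if its lexicographic ordering contains no copy of the rationals, and in that case it has an ordinal (Hausdorff) rank. Kuske conjectured, and Iván proved in 2020, that this rank is below $\omega^2$ whenever the language is accepted by a one-counter automaton.

We give a short, self-contained proof of this theorem by ranking the configurations of the automaton. The proof applies directly to nondeterministic automata with zero tests and $\varepsilon$-transitions, and it allows an arbitrary set of accepting configurations.

## 1. Introduction

Listing the words of a language in dictionary order turns it into a linear ordering, and every countable order type arises in this way. One may therefore ask which order types a given class of automata can produce. For scattered orderings, the usual measure of complexity is the Hausdorff rank [9]. Scattered regular languages have finite rank [4], and scattered context-free languages have rank below $\omega^\omega$ [3].

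One-counter languages form an intermediate class. Kuske [7] constructed well-ordered one-counter languages of rank $\omega\times k$ for every integer $k\ge0$, and conjectured that no scattered one-counter language reaches rank $\omega^2$. Iván [5] gave what is, to our knowledge, the only proof so far. It reduces the problem to transducers over the Dyck language and uses semilinear sets to put them into a normal form in which all cycles are feasible. It then studies the primitive roots of the words written along cycles, and bounds the rank component by component, using an estimate from [3] for concatenations.

In this paper we prove the theorem without these steps. We assign to each configuration the rank of the language accepted from it, and ask which ordinals occur. Ranks cannot grow along a run, so the states that can pump the counter upwards account for only finitely many ranks. On the other hand, the ranks of the quotients of a scattered language skip no successor ordinal. For a language of rank at least $\omega^2$, these two facts are incompatible. The only outside result the proof needs is Hausdorff's theorem, which makes the rank well defined.

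Several ingredients are known. Ranking the quotients of a language is the idea behind the *markings* of Ésik and Iván [3]. Our Proposition 1 appears there (see also [6]), and Proposition 2 is a variant of their analysis of markings; we prove both in full. The embedding of $\{0,2\}^*1$ in Proposition 2 is also used in [5], as is the idea of singling out cycles that increase the counter. Proposition 3 is standard one-counter pumping (cf. [8]). Playing the need for all intermediate ranks against a finiteness property of automata follows the rank bounds for automatic orderings [2, 6]. Our contribution is the argument of Section 6, which applies this strategy to the configurations of a one-counter automaton.

## 2. Notation

We write $\mathbb N_0$ for the set of nonnegative integers and refer to [9] for background on orderings.

### 2.1. Linear orderings

All orderings are countable and may be empty. An ordering is *dense* if it has at least two elements and has an element strictly between any two distinct ones. It is *scattered* if none of its suborderings is dense. A *$\zeta$-sum* is an ordered sum $\cdots+A_{-1}+A_0+A_1+\cdots$ indexed by the integers. Summands may be empty, so one-sided sums are $\zeta$-sums too.

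We use the same rank as [3, 5]. Let $H_0$ be the class of finite orderings. For $\alpha>0$, let $H_\alpha$ consist of the finite sums of $\zeta$-sums of members of $\bigcup_{\beta<\alpha}H_\beta$, up to isomorphism. Hausdorff's theorem [9] says that a countable ordering $A$ is scattered exactly when it lies in some $H_\alpha$. The least such $\alpha$ is $\mathrm{rank}(A)$. Hausdorff's original rank differs from this one by at most one, which does not affect the bound $\omega^2$.

If $A$ is not scattered, we put $\mathrm{rank}(A)=\infty$, a value above all ordinals. The letters $\alpha,\beta,\gamma$ always denote ordinals.

The classes $H_\alpha$ increase with $\alpha$ and are closed under finite sums. They are also closed under suborderings, by induction on $\alpha$: intersect each summand with the given subset. Hence passing to a subordering never increases the rank.

### 2.2. Formal languages

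Let $\Sigma$ be a finite, linearly ordered alphabet. A word $v$ *extends* $u$ if $u$ is a prefix of $v$, and two words are *incomparable* if neither extends the other. We write $u<_sv$ if $u$ and $v$ are incomparable and $u$ has the smaller letter at the first position where they differ. In the *lexicographic ordering*, $u<v$ means that $u<_sv$ or that $u$ is a proper prefix of $v$. Languages always carry this ordering.

The *quotient* of $K\subseteq\Sigma^*$ by a word $u$ is $u^{-1}K=\{v:uv\in K\}$. It is isomorphic to $K\cap u\Sigma^*$, so $\mathrm{rank}(u^{-1}K)\le\mathrm{rank}(K)$.

### 2.3. One-counter automata

A *one-counter automaton* $M$ has a finite set $Q$ of states, an initial state $q_0$, and two sets of transitions,

$$\Delta_0\subseteq Q\times(\Sigma\cup\{\varepsilon\})\times\{0,1\}\times Q,\qquad \Delta_+\subseteq Q\times(\Sigma\cup\{\varepsilon\})\times\{-1,0,1\}\times Q.$$

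A *configuration* is a pair $(p,n)\in Q\times\mathbb N_0$ of a state and a counter value. The automaton can step from $(p,n)$ to $(q,n+e)$ reading $a$ if either $n=0$ and $(p,a,e,q)\in\Delta_0$, or $n>0$ and $(p,a,e,q)\in\Delta_+$. A *run* is a finite, possibly empty, sequence of consecutive steps. We write $c\overset{u}{\leadsto}c'$ if some run from $c$ to $c'$ reads $u$, and $c\leadsto c'$ if this holds for some $u$.

The automaton also has a set $F$ of accepting configurations. We put

$$L(c)=\{u: c\overset{u}{\leadsto}c'\text{ for some }c'\in F\},\qquad L(M)=L(q_0,0).$$

The *one-counter languages* are the languages $L(M)$ with $F=Q_f\times\{0\}$, or equivalently with $F=Q_f\times\mathbb N_0$, for some $Q_f\subseteq Q$. This is the class that [5] describes by transducers and rational operations; see [1]. We will make no assumption on $F$.

The *rank of a configuration* is $\rho(c)=\mathrm{rank}(L(c))$. Splitting a run after it has read $u$ gives

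$$u^{-1}L(c)=\bigcup\{L(c'):c\overset{u}{\leadsto}c'\}.\tag{1}$$

Consequently,

$$c\leadsto c'\quad\text{implies}\quad\rho(c')\le\rho(c).\tag{2}$$

## 3. Two order-theoretic properties of scattered languages

This section does not involve automata. We begin with finite unions.

**Proposition 1** ([3]). *For any languages $K_1,\dots,K_n\subseteq\Sigma^*$, we have $\mathrm{rank}(K_1\cup\dots\cup K_n)=\max_i\mathrm{rank}(K_i)$.*

*Proof.* Each $K_i$ is a subordering of the union. So it suffices to show, by induction on $\alpha$, that a finite union $A$ of languages from $H_\alpha$ lies in $H_\alpha$. This is clear for $\alpha=0$.

For $\alpha>0$, write $A=Z_1\cup\dots\cup Z_k$, where each $Z_j$ is a $\zeta$-sum of languages of rank below $\alpha$. Consider the intervals

$$\widehat Z_j=\{x\in A: z\le x\le z'\text{ for some }z,z'\in Z_j\}.$$

Cut $A$ at both ends of each of them. This writes $A$ as a finite sum of nonempty intervals $I$ such that, for each $j$, either $I\subseteq\widehat Z_j$ or $I\cap\widehat Z_j=\emptyset$. It remains to show that each such $I$ is in $H_\alpha$.

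Let $x\le y$ be in $I$. For each $j$, the interval $[x,y]$ of $A$ either misses $Z_j$ or lies between two elements of $Z_j$, so it meets only finitely many summands of $Z_j$. Thus $[x,y]$ is a finite union of languages of rank below $\alpha$. By the induction hypothesis, its own rank is below $\alpha$.

As $I$ is countable, it contains a sequence $\dots\le x_{-1}\le x_0\le x_1\le\cdots$ with $I=\bigcup_{i\ge0}[x_{-i},x_i]$. Then

$$I=\cdots+[x_{-2},x_{-1})+[x_{-1},x_0)+\{x_0\}+(x_0,x_1]+(x_1,x_2]+\cdots$$

is a $\zeta$-sum of orderings of rank below $\alpha$. $\square$

Next we show that the ranks of quotients skip no successor ordinal.

**Proposition 2.** *If $K$ is scattered and $\beta<\mathrm{rank}(K)$, then $\mathrm{rank}(u^{-1}K)=\beta+1$ for some word $u$.*

*Proof.* Call a word $v$ *heavy* if $\mathrm{rank}(v^{-1}K)>\beta$. The empty word is heavy, prefixes of heavy words are heavy, and each heavy word has an extension in $K$.

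Suppose every heavy word has two incomparable heavy extensions. Applying this again to one of the two, we see that it has three pairwise incomparable ones. So we can inductively choose heavy words $x_w$, for $w\in\{0,1,2\}^*$, such that $x_{w0}<_sx_{w1}<_sx_{w2}$ all extend $x_w$. Let $y_w\in K$ extend $x_w$. Then $w<_sw'$ implies $y_w<_sy_{w'}$. The language $\{0,2\}^*1$ is dense and its words are pairwise incomparable, so $w\mapsto y_w$ embeds a dense ordering into $K$, a contradiction.

Hence some heavy word $u$ has pairwise comparable heavy extensions. Replacing $K$ by $u^{-1}K$, we may assume that all heavy words are pairwise comparable, and we have to show $\mathrm{rank}(K)\le\beta+1$.

A quotient $v^{-1}K$ is a finite sum of at most one point and of copies of the languages $(va)^{-1}K$, $a\in\Sigma$. So if $v$ is heavy, then some $va$ is heavy. The heavy words are therefore exactly the prefixes $v_i=a_0\cdots a_{i-1}$, $i\ge0$, of one infinite word $a_0a_1\cdots$. Put

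$$A_i=K\cap\Bigl(\{v_i\}\cup\bigcup_{a<a_i}v_ia\Sigma^*\Bigr),\qquad B_i=K\cap\bigcup_{a>a_i}v_ia\Sigma^*.$$

These languages have rank at most $\beta$, since $v_ia$ is not heavy for $a\ne a_i$. Hence

$$K=(A_0+A_1+\cdots)+(\cdots+B_1+B_0)$$

lies in $H_{\beta+1}$. $\square$

## 4. The main result

**Theorem 1.** *Let $M$ be a one-counter automaton with any set of accepting configurations. If $L(M)$ is scattered, then $\mathrm{rank}(L(M))<\omega^2$. In particular, every scattered one-counter language has rank below $\omega^2$.*

Kuske's example shows what to expect. With letters $0<1<2$, the language $\bigcup_{n\ge0}2^n(1^*0)^n$ is accepted with two states: $p$ increments the counter on each $2$, and then $q$ decrements it on each block from $1^*0$. Here $\rho(q,n)=n$ and $\rho(p,n)=\omega$ for all $n$. The state that lowers the counter has infinitely many ranks, while the state that raises it has only one.

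The proof in the next two sections has three steps.

- A run that raises the counter by more than $|Q|$ visits an *ascending* state, one that can pump the counter upwards.
- The ranks of configurations with an ascending state lie in a finite set $E$.
- From a configuration $c$ with $L(c)$ scattered, one can reach a configuration of any successor rank up to $\rho(c)$, except possibly the ranks in $E$.

If $L(M)$ had rank at least $\omega^2$, we could start far enough above all members of $E$ below $\omega^2$ to reach infinitely many configurations without visiting an ascending state. The first step rules this out.

From now on we fix $M$ and put $N=|Q|$ and $P=N!$.

## 5. Runs that raise the counter

A run in which the counter is never zero uses only transitions from $\Delta_+$. It can therefore be *lifted*: adding the same nonnegative integer to all its counter values gives a run that reads the same word.

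**Definition 1.** An *ascent* is a run from some $(q,i)$ to $(q,i+d)$, with $1\le d\le N$, in which the counter is never zero. A state is *ascending* if some ascent starts in it.

Suppose such an ascent reads $v$. Since $d$ divides $P$, concatenating lifted copies of it gives

$$(q,n)\overset{v^{kP/d}}{\leadsto}(q,n+kP)\qquad\text{for all }n\ge i\text{ and }k\ge0.\tag{3}$$

**Proposition 3.** *Consider a run from $(p,m)$ to $(q,n)$ that reads $u$.*

1. *If $n>m+N$, then the run visits an ascending state.*
2. *If $n>m+N(|u|+1)$, then $(p,m)\overset{u}{\leadsto}(q,n+kP)$ for all $k\ge0$.*

*Proof.* For $m<i\le n$, let $c_i$ be the last configuration of the run with counter value $i$. The counter changes by at most one in each step. So $c_{m+1},\dots,c_n$ exist and occur in this order, and the counter is positive from $c_{m+1}$ on. They cut this final part of the run into $n-m-1$ pieces. Any $N$ consecutive pieces contain an ascent, because two of their $N+1$ endpoints have the same state. This proves the first claim.

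In the second case, there are $|u|+1$ non-overlapping groups of $N$ consecutive pieces. One group reads no letter, so it contains an ascent that reads $\varepsilon$. At the start of this ascent, use (3) to add $kP$ to the counter without reading anything. Then follow the rest of the original run, lifted by $kP$. $\square$

## 6. Ranks of configurations: completing the proof

Because of $\varepsilon$-transitions, the union in (1) can be infinite. To make it finite, we will group its terms into the languages

$$U(q,n)=\bigcup_{k\ge0}L(q,n+kP).$$

**Definition 2.** The set $E$ consists of $0$, the values $\rho(q,n)$ with $q$ ascending and $n\in\mathbb N_0$, and the values $\mathrm{rank}(U(q,n))$ with $q\in Q$ and $n\in\mathbb N_0$. It may contain $\infty$.

**Proposition 4.** *The set $E$ is finite.*

*Proof.* If $q$ is ascending, then (2) and (3) give $\rho(q,n+P)\le\rho(q,n)$ for all large $n$. For every $q$ and $n$ we have $U(q,n+P)\subseteq U(q,n)$, and so $\mathrm{rank}(U(q,n+P))\le\mathrm{rank}(U(q,n))$.

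Thus, for a fixed state and with $n$ ranging over a fixed residue class modulo $P$, each of the sequences in Definition 2 is eventually non-increasing. As there is no infinite descending chain of ordinals, it is eventually constant. There are only finitely many states and residue classes. $\square$

**Proposition 5.** *Suppose $L(c)$ is scattered, $\beta<\rho(c)$ and $\beta+1\notin E$. Then $c\leadsto c'$ for some configuration $c'$ with $\rho(c')=\beta+1$.*

*Proof.* By Proposition 2, some quotient $u^{-1}L(c)$ has rank $\beta+1$. Let $C=\{c':c\overset{u}{\leadsto}c'\}$. By Proposition 3(2), if $(q,n)\in C$ and $n$ exceeds a threshold depending only on $c$ and $u$, then $C$ contains the whole progression $\{(q,n+kP):k\ge0\}$. Take the least such $n$, if any, for each state and each residue modulo $P$. This writes $C$ as the union of a finite set and finitely many progressions.

By (1), $u^{-1}L(c)$ is then a finite union of languages $L(c')$ with $c'\in C$ and of languages $U(q,n)$. By Proposition 1, one of them has rank $\beta+1$. It is not one of the $U(q,n)$, since $\beta+1\notin E$. $\square$

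*Proof of Theorem 1.* Suppose that $L(M)$ is scattered and $\rho(q_0,0)\ge\omega^2$. As $E$ is finite and contains $0$, it has a largest element $\gamma$ below $\omega^2$. Then $\gamma+\omega+1<\omega^2$, and no ordinal strictly between $\gamma$ and $\omega^2$ belongs to $E$.

Proposition 5, applied to $(q_0,0)$, gives a configuration $c$ with $\rho(c)=\gamma+\omega+1$. Applied to $c$, it gives for every integer $k\ge1$ a configuration $c_k$ with

$$c\leadsto c_k\qquad\text{and}\qquad\rho(c_k)=\gamma+k.$$

The $c_k$ are pairwise distinct and $Q$ is finite, so the counter value of some $c_k$ exceeds that of $c$ by more than $N$. By Proposition 3(1), a run from $c$ to this $c_k$ passes through a configuration $s$ with an ascending state. Thus $\rho(s)\in E$. But (2) gives

$$\gamma<\rho(c_k)\le\rho(s)\le\rho(c)<\omega^2,$$

contradicting the choice of $\gamma$. $\square$

## 7. Conclusion

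We have reproved the theorem of [5] by examining which ordinals occur as ranks of configurations. Kuske's examples [7] show that $\omega^2$ cannot be replaced by a smaller ordinal. Since $\omega^{\omega^2}$ has rank $\omega^2$, we also recover the consequence that well-ordered one-counter languages have order type below $\omega^{\omega^2}$.

The proof never has to complete a pumped run to an accepting one, because (2) holds for all runs. This is why the feasibility analysis of [5] is not needed, and why the bound holds even for a non-recursive set of accepting configurations.
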